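# Two Goods Suffice: The Complexity of Markets with Social Influence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study exchange markets in which a trader's utility depends on what her neighbors in a social network obtain. Chen and Teng proved that an $m^{-16}$-approximate equilibrium of such a market with $m$ traders is PPAD-hard to find when there are four goods and the network is planar of bounded degree. We prove hardness with two goods, on planar networks of degree three, even when each trader may lose a constant fraction of her optimal utility. We complement this with a fully polynomial-time approximation scheme for a fixed number of goods and bounded treewidth. Hence two and three are optimal, and the complexity of approximation is determined for every minor-closed class of networks. Finally, we show that at exponential precision no acyclicity assumption as weak as being a tree can help: the problem is PPAD-hard with two goods on a tree of degree three.

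## 1 Introduction

The theorem of Arrow and Debreu [1] guarantees prices at which an exchange market clears. In their model a trader cares only about her own bundle. When utilities are linear, equilibrium prices can then be computed in polynomial time [13].

Chen and Teng [5] asked what happens when neighbors influence one another's utilities. For linear influence utilities they proved PPAD-hardness of $m^{-16}$-approximation with four goods and a planar network of bounded degree. For threshold influence utilities their proof needs an unbounded number of goods. They also gave a quasi-polynomial algorithm for hierarchical networks, provided that some equilibrium has no very small price. Zhao, Goktas and Greenwald [18] later obtained algorithms for Fisher markets with influence under a joint concavity assumption. We know of no subsequent improvement of the hardness results of [5].

The goal of this paper is to locate the boundary of tractability. We first show that two goods and planar networks of degree three suffice for hardness, for both kinds of utilities and with constant relative error. The reduction starts from the Pure-Circuit problem of Deligkas, Fearnley, Hollender and Melissourgos [7]. It borrows from [5] the use of indifferent traders to fix the prices.

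Algorithmically, we give an approximation scheme for networks of bounded treewidth, with no assumption on prices or degrees. It combines dynamic programming of the kind used for graphical games [14, 16] with multiplicative rounding [12]. Together the two results give a dichotomy.

This leaves the question of whether trees are easy at every precision. Our main technical result is that they are not, even with two goods. The closest work concerns games. Elkind, Goldberg and Goldberg [10] proved that two-action graphical games are easy on paths and PPAD-hard at constant pathwidth. Deligkas, Fearnley and Savani [8], building on Mehta [15], proved that polymatrix games are PPAD-hard on trees with twenty actions per player. With two goods a trader has in effect two actions, and as far as we know the complexity of two-action games on trees is open.

We get around this by using the price ratio to broadcast one number $t$ to all traders. A path of traders then acts as a two-register machine, which evaluates a circuit and undoes its work in the manner of Bennett [2]. Such a machine fails on a discrete set of inputs. We use $t$ as a clock to switch copies of the machine on and off, so that the failures are confined to short segments on which they do no harm.

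## 2 The Model and Our Main Results

We use the model of [5]. There are goods $G_1,\dots,G_h$ and traders $T_1,\dots,T_m$. Trader $T_k$ has an endowment $\mathbf w_k\in\mathbb R_+^h$ and receives a bundle $\mathbf x_k\in\mathbb R_+^h$. The total supply of each good is a constant, which we take to lie in $[1/2,2]$.

### 2.1 Utility Functions and Influence Graphs

Let each $f_{k,i}$ be a linear form, with nonnegative weights, in the allocations of the other traders. The *linear influence* and *threshold influence* utilities are, respectively,

$$u_k=\sum_i (c_{k,i}+f_{k,i})\,x_{k,i}
\qquad\text{and}\qquad
u_k=\sum_i\min\big(c_{k,i}x_{k,i},\ (c_{k,i}-d_{k,i})x_{k,i}+f_{k,i}\big),$$

where $c_{k,i}\ge d_{k,i}\ge0$. All parameters and weights are rationals in $[0,1]$. The *influence graph* is the simple undirected graph joining two traders when either one's utility depends on the other's bundle.

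An *equilibrium* consists of prices $\mathbf p$ and bundles such that the market clears, and each $\mathbf x_k$ maximizes $u_k$ subject to $\mathbf x_k\cdot\mathbf p\le\mathbf w_k\cdot\mathbf p$, given the other bundles.

Say that $T_k$ *desires* $G_i$ if $c_{k,i}>0$ in the linear case, or $c_{k,i}>d_{k,i}$ in the threshold case. Draw an arc from $T_j$ to $T_k$ when $T_j$ owns a good that $T_k$ desires. We always assume that this digraph is strongly connected and that every good is desired. An equilibrium then exists [5, Theorem 1]. In our hard instances everyone desires both goods and owns equal positive amounts of them. These instances therefore satisfy the assumption and are Fisher markets.

### 2.2 Approximation of Market Equilibria

Let $\mathrm{OPT}_k$ be the largest utility that $T_k$ can afford, given the prices and the other bundles.

**Definition 1.** Suppose that $\sum_i p_i=1$ and that the total allocation of each good is within $\epsilon$ of its supply. We have

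- an *$\epsilon$-approximate equilibrium* [5] if $\mathbf x_k\cdot\mathbf p\le\mathbf w_k\cdot\mathbf p+\epsilon$ and $u_k\ge\mathrm{OPT}_k-\epsilon$ for all $k$;
- a *relative $\epsilon$-equilibrium* if $\mathbf x_k\cdot\mathbf p\le(1+\epsilon)\mathbf w_k\cdot\mathbf p$ and $u_k\ge(1-\epsilon)\mathrm{OPT}_k$ for all $k$.

For fixed $h$ and $\epsilon\le 1/2$, budgets and utilities are bounded. A relative $\epsilon$-equilibrium is therefore an $O(\epsilon)$-approximate equilibrium.

We prove the following results.

1. With two goods on planar graphs of degree three, it is PPAD-hard to find a relative $\epsilon_0$-equilibrium for an absolute constant $\epsilon_0>0$. It is also PPAD-hard to find an $m^{-\delta}$-approximate equilibrium, for every fixed $\delta>0$ (Theorem 1).
2. With two goods on trees of degree three, it is PPAD-hard to find a $2^{-m}$-approximate equilibrium (Theorem 2).
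3. For fixed $h$ and bounded treewidth, both notions admit a fully polynomial-time approximation scheme (Theorem 3).
4. For fixed $h$ and fixed $\epsilon$, an $\epsilon$-approximate equilibrium can be found in polynomial time on every graph (Theorem 4).

Results 1 and 3 hold for both kinds of utilities. Results 2 and 4 are for linear influence utilities.

**Remark 1.** A market with one good is trivial, and graphs of degree two have treewidth at most two. So, unless PPAD is polynomial-time solvable, neither "two" nor "three" in result 1 can be lowered. Likewise, for linear influence, $m^{-\delta}$ cannot become a constant in result 1, and $2^{-m}$ cannot become an inverse polynomial in result 2. We do not determine the best $\epsilon_0$. At exponential precision, we leave open the case of two goods on a path, and that of threshold utilities on trees.

## 3 Hardness of Markets with Two Goods

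Write $\mathrm{cl}(x)=\min(1,\max(0,x))$. For an affine function $A$, write $A=A^+-A^-$, splitting its coefficients (including the constant) by sign.

### 3.1 Two PPAD-Hard Problems

An instance of PURE-CIRCUIT is a set of nodes, each the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ to the nodes so that every gate is satisfied. There are two kinds of gates.

- A NOR gate has two inputs. Its output must be $1$ if both inputs are $0$, and $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.

An instance of 2D-BROUWER is a Boolean circuit computing a coloring $\chi:\{0,\dots,N\}^2\to\{1,2,3\}$. It satisfies $\chi(0,q)=1$, $\chi(p,0)=2$ for $p>0$, and $\chi=3$ on the rest of the boundary. The task is to find a unit square whose corners carry all three colors.

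Both problems are PPAD-complete, by [7] and [4] respectively.

### 3.2 Markets with Planar Influence Graphs

> PLANAR-TWO-GOODS: The input is a market with two goods whose influence graph is planar with maximum degree three.

**Theorem 1.** *For linear influence utilities, and also for threshold influence utilities, the following tasks are PPAD-hard for PLANAR-TWO-GOODS:*

*(a) finding a relative $\epsilon_0$-equilibrium, for an absolute constant $\epsilon_0>0$, even when all endowments are identical;*

*(b) finding an $m^{-\delta}$-approximate equilibrium, for any fixed $\delta>0$.*

#### 3.2.1 The Construction

We first turn a PURE-CIRCUIT instance into a planar numerical circuit. Each node $v$ has an affine function $A_v$ of one or two other nodes, with bounded coefficients. We ask for values $y_v\ge0$ with

$$|y_v-\mathrm{cl}(A_v(y))|\le\gamma:=1/50. \tag{1}$$

Read values at most $0.1$ as $0$, values at least $0.9$ as $1$, and all others as $\bot$. We use the following nodes.

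- A *copy* of $a$ has the function $3a-1$. It reproduces the values $0$ and $1$.
- A NOR gate with inputs $a,b$ is a node with the function $2-3(a+b)$.
- A PURIFY gate consists of a copy $a$ of its input and two outputs with the functions $4a-1$ and $4a-2$. The first output reads as $1$ if $a\ge1/2$, and the second reads as $0$ if $a\le1/2$.

Pass each gate output through a copy node, and then through a binary tree of copy nodes, to the gates that use it. Draw the result in the plane with polynomially many simple crossings, leaving the two internal edges of each PURIFY gate uncrossed.

Where wires carrying $a$ and $b$ cross, insert copies $a_1,b_1$ of $a,b$, and nodes $c,a',b'$ with the functions

$$(a_1+b_1)/2,\qquad 3(2c-b_1)-1,\qquad 3(2c-a_1)-1 .$$

Placing $a_1,b_1,a',b'$ around $c$ in this order draws the gadget without crossings. By (1), $|2c-b_1-a_1|\le4\gamma$. So $a'$ reproduces a value $0$ or $1$ of $a$ whatever $b$ is, and symmetrically for $b'$. Hence every solution of (1) solves the PURE-CIRCUIT instance.

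Every node has at most two incoming and two outgoing edges, and its incoming edges are consecutive in the drawing. Replace each node by two adjacent traders: an *entry* trader, who takes the incoming edges, and an *exit* trader, who takes the outgoing ones. The resulting graph is planar with maximum degree three.

Let $n$ be the number of nodes and $\epsilon$ a small constant. Add isolated *anchors* with utility $x_1+x_2$ until there are $m_0=\lceil 2n/\epsilon\rceil$ traders. Everyone has the endowment $(1/m_0,1/m_0)$. Write a trader's bundle as $(2/m_0)(y,\bar y)$, and call $y$ her *value*. For a node with function $A$, evaluated on the values of exit traders, let $y$ be the value of its exit trader and $z$ that of its entry trader.

**Linear influence.** A trader is assigned an affine function $D$ of her neighbors' values. Her slopes for $G_1$ and $G_2$ are $\kappa(1+D^+)$ and $\kappa(1+D^-)$, where $\kappa=\Theta(1/m_0)$ keeps the weights at most $1$. The entry trader has $D=A-y$, and the exit trader has $D=z-1/2$.

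**Threshold influence.** A trader is assigned a nonnegative linear form $B$ in her neighbors' quantities $y_j,\bar y_j$. Her utility is proportional to

$$\min\big(y,(y+3B)/4\big)+\bar y/2 .$$

This is a threshold utility, and scaling by a constant normalizes it. Let $C\ge1$ be a constant bounding the sum of the absolute coefficients of $A$. Then $1-A/C$ is a nonnegative combination of the terms $y_j$ and $1-y_j$. The entry trader's form is this combination with $\bar y_j$ in place of $1-y_j$. The exit trader's form is $C\bar z$.

#### 3.2.2 Correctness of the Reduction

Consider a relative $\epsilon$-equilibrium. The anchors have total budget at least $1-\epsilon$. Their total utility is thus at least $(1-\epsilon)^2/\min(p_1,p_2)$. It is also at most the total allocation, which is at most $2+4\epsilon$. Hence $p_1,p_2=1/2\pm O(\epsilon)$.

It follows that every trader has $y+\bar y\le1+O(\epsilon)$. Her utility is at least $1-O(\epsilon)$ times that of any bundle with $y+\bar y=1$.

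In the linear case, if $D\ge0$, this says

$$(1+D^+)(y+\bar y)-D\bar y\ge(1+D^+)(1-O(\epsilon)).$$

So $D\bar y=O(\epsilon)$ and $y+\bar y\ge1-O(\epsilon)$. Thus $D\ge\sqrt\epsilon$ forces the value $1\pm O(\sqrt\epsilon)$. Symmetrically, $D\le-\sqrt\epsilon$ forces the value $O(\sqrt\epsilon)$. At a node, $y<A-\sqrt\epsilon$ therefore forces first $z$ and then $y$ to be $1\pm O(\sqrt\epsilon)$, while $y>A+\sqrt\epsilon$ forces both to be $O(\sqrt\epsilon)$. In every case $y=\mathrm{cl}(A)\pm O(\sqrt\epsilon)$.

In the threshold case the utility is proportional to

$$(y+\bar y)/2+\min\big(y/2,(3B-y)/4\big).$$

The second term peaks at $y=B$, with slopes $1/2$ and $-1/4$ on the two sides. Hence $y+\bar y=1\pm O(\epsilon)$ and $y=\min(1,B)\pm O(\epsilon)$ for every non-anchor. At a node this gives $\bar z=\max(0,A/C)\pm O(\epsilon)$, and then $y=\mathrm{cl}(A)\pm O(\epsilon)$.

For a small enough constant $\epsilon$ we obtain (1), which proves (a).

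Part (b) follows by padding. Each of the $m_0$ traders has budget $1/m_0$ and $\mathrm{OPT}=\Omega(m_0^{-2})$. An additive error $\epsilon'=c\,\epsilon/m_0^2$, for a small constant $c$, therefore implies the relative conditions for them. Add anchors who own $\epsilon$ of each good in total, until $m^{-\delta}\le\epsilon'$. The total allocation is still at most $2+4\epsilon$, so the proof above applies unchanged. $\square$

### 3.3 Markets on Trees

> TREE-TWO-GOODS: The input is a market with two goods and linear influence utilities, whose influence graph is a tree of maximum degree three. The output is a $2^{-m}$-approximate equilibrium.

**Theorem 2 (Main).** *TREE-TWO-GOODS is PPAD-hard.*

#### 3.3.1 Prices as a Broadcast Channel

A *system* is a finite set of variables. Each variable has a rational interval as its range, and a *drive*, which is a rational affine function of the other variables. In a *solution*, a variable with positive drive is at its upper endpoint, and a variable with negative drive is at its lower endpoint. In particular, an interior variable has drive zero.

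One variable $t$ is distinguished, and its drive involves a single other variable. The *graph* of the system joins two variables when one occurs in the drive of the other, except that occurrences of $t$ are ignored. Thus $t$ is a leaf, although every drive may read it. A *tree system* is a system whose graph is a tree.

**Lemma 1.** *Solving tree systems exactly reduces in polynomial time to TREE-TWO-GOODS.*

*Proof.* We first reduce the degree. Suppose $x\in[l,u]$ has at least four neighbors. Choose two of them, and write the drive of $x$ as $D'+D''$, where $D''$ collects their terms. Take $M>\max|D''|$. Introduce

- $x'\in[l-1,u+1]$ with drive $D''-w$;
- $w\in[-M,M]$ with drive $x'-x$.

Give $x$ the drive $D'+w$, and let the two chosen neighbors read $x'$ instead of $x$. If $x'>x$, then $w=M$, so $x'=l-1$, a contradiction. Similarly $x'<x$ is impossible. So $x'=x$ is interior and $w=D''$, and we recover a solution of the old system. Repeating this step gives a tree of degree three.

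Rescale all ranges to $[0,1]$. If $t$ has a negative coefficient in the drive of $v$, replace $v$ by $1-v$ and negate its drive. After scaling, each drive has the form $D_v=A_v+\beta_v t$, where $\beta_v\in\{0,1\}$ and $A_v$ involves only neighbors of $v$ other than $t$.

Let there be $n$ variables, and let $K\ge n$ bound the sum of the absolute coefficients of each drive. In the rest of this proof, $O(\cdot)$ hides polynomials in $K$. Put $b=1/(20n)$ and $\eta=2^{-q}$, where $q$ is a sufficiently large polynomial in the size of the system. The market has the following traders.

- For each variable $v$, a trader with endowment $(b,b)$. Let $y_v$ be her allocation of $G_1$ divided by $2b$. Her slopes are $b(1+\eta_vA_v^+(y))$ and $b(1+\eta_vA_v^-(y))$, where $\eta_v=\eta^{1+\beta_v}$.
- A trader $T_0$ with endowment $(1,1)$ and slopes $b$ and $b(1+\eta^2y_t)$.
- A path of $4q$ padding traders attached to $T_0$, who own $1/20$ of each good in total. Each has positive slopes and is influenced by her predecessor in an arbitrary way.

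The influence graph is a tree of degree three, and $\epsilon=2^{-m}\le\eta^4$.

Consider an $\epsilon$-approximate equilibrium. Every allocation is at most $1.2$, so $y_v=O(1)$. Trader $T_0$ has utility at most $2.4b(1+O(\eta^2))$ and can afford utility $b/\min(p_1,p_2)$. Hence $p_1,p_2\in[0.4,0.6]$.

Take a non-padding trader with budget $W$ who spends $\pi_i$ on $G_i$. Let $g_i\ge b$ be her slope for $G_i$ divided by $p_i$, and let $g=\max(g_1,g_2)$. From $g_1\pi_1+g_2\pi_2\ge gW-\epsilon$ and $\pi_1+\pi_2\le W+\epsilon$ we get

$$\pi_1+\pi_2=W\pm O(\epsilon),\qquad (1-g_i/g)\,\pi_i=O(\epsilon). \tag{2}$$

Trader $T_0$ has budget $1$ and spends at most $0.72$ on each good. So she spends at least $1/4$ on each. By (2) her ratio $g_1/g_2$ is $1\pm O(\epsilon)$, that is,

$$p_2/p_1=1+\eta^2y_t\pm O(\eta^4).$$

For the trader of $v$ it follows that $y_v=\pi_1/b\pm O(\eta^2)$ and

$$\frac{g_1}{g_2}=\frac{1+\eta_vA_v^+}{1+\eta_vA_v^-}\cdot\frac{p_2}{p_1}=1+\eta_v\big(D_v(y)\pm O(\eta)\big).$$

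By (2), $D_v>\sqrt\eta$ implies $y_v=1\pm O(\eta)$, and $D_v<-\sqrt\eta$ implies $y_v=O(\eta)$.

Thus, up to an error of $\sqrt\eta$, each $y_v$ lies in $[0,1]$ and satisfies one of three linear conditions:

$$y_v=1\text{ and }D_v\ge0;\qquad y_v=0\text{ and }D_v\le0;\qquad D_v=0 .$$

Fix such a condition for each $v$, and minimize the largest violation by linear programming. The optimum is at most $\sqrt\eta$. Its bit length is polynomial in the size of the system and independent of $q$. For large $q$ the optimum is therefore zero, and we obtain an exact solution. $\square$

#### 3.3.2 Gadgets

A *gadget* is a set of fresh variables, one of which is its output. Its inputs are affine functions of $t$ and of the outputs of other gadgets. We compose gadgets as in a formula, with a fresh copy for every use, so the graph remains a tree. The first gadget below is standard [6].

**Clip.** Given $A$, let $w\in[-1,1]$ have drive $A-y$, and let $y\in[0,1]$ have drive $w$. Then $y<A$ forces $y=1$, and $y>A$ forces $y=0$. So $y=\mathrm{cl}(A)$.

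**Median.** Given an odd number of inputs $A_r$, let $w_r\in[-1,1]$ have drive $A_r-y$. Let $y$ have drive $\sum_r w_r$ and a range containing all possible inputs. If $y$ were below the median, its drive would be positive and $y$ would be at its upper endpoint, which is impossible. The other side is symmetric, so $y$ is the median. A constant third input gives $\min$ and $\max$.

**Fold.** Let $1/\eta$ be a positive integer. To a variable $y\in[l,u]$ with integer endpoints, attach leaves $w_j\in[0,1]$ with drives $y-l-j\eta$, for $1\le j\le(u-l)/\eta$. Then $\tilde y=l+\eta\sum_jw_j$ is within $\eta$ of $y$.

Given an input $A\in[0,2]$, use the following variables:

- $w\in[-4,4]$ with drive $A-z-y$;
- $y\in[-2,3]$ with drive $w-\tilde y$;
- $z\in[0,1]$ with drive $w+\tilde z-1$.

If $y<A-z$, then $w=4$, so $y=3$, a contradiction. Similarly $y>A-z$ is impossible. So $y=A-z$ is interior and $w=\tilde y$. The drive of $z$ is then within $2\eta$ of $A-1$. Hence the output $y=\mathrm{fold}(A)$ equals $A$ if $A<1-2\eta$, and equals $A-1$ if $A>1+2\eta$.

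Let $t$ have range $[0,H]$, where $H\ge2$ is an integer. Call a function of $t$ *realizable* if it is the output, in every solution, of a composition of gadgets of size polynomial in $\log H$.

**Lemma 2.** *For every integer progression $I=\{i_0,i_0+8,\dots,i_1\}\subseteq[0,H]$, the function $\mathrm{dist}(t,I)$ is realizable.*

*Proof.* Let $n=\lceil\log_2H\rceil$ and $\tau=(t-i_0)/8+2^{n-1}\in[0,2^n]$. Write $\|\cdot\|$ for the distance to the nearest integer and $\{\cdot\}$ for the fractional part. Since

$$\mathrm{dist}(t,I)=\max(8\|\tau\|,\ i_0-t,\ t-i_1),$$

it suffices to realize $\|\tau\|$.

Let $P=2n+3$ and $\eta=1/(5P)$. For $0\le r<P$, put $\theta_r=\tau/2^n+r/P$ and compute

$$y_0=\mathrm{cl}(\mathrm{fold}(\theta_r)),\qquad y_k=\mathrm{cl}(\mathrm{fold}(2y_{k-1}))\quad(1\le k\le n).$$

Call $r$ *good* if $\|2^k\theta_r\|>2\eta$ for all $0\le k\le n$. For good $r$, induction gives $y_k=\{2^k\theta_r\}$. Therefore

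$$\|\tau\|=\min_{j\in\{-1,0,1\}}\big|y_n-\{2^nr/P\}-j\big| .$$

Compute the right-hand side using six copies of the chain.

As $P$ is odd, for each $k$ the points $2^k\theta_r$ are equally spaced modulo $1$, with spacing $1/P>4\eta$. Each $k$ thus spoils at most one $r$, and at least $n+2$ of the $2n+3$ indices are good. The median over $r$ equals $\|\tau\|$. $\square$

The median here plays the role of the averaging step in [6].

A *step function* $\phi$ is a piecewise constant function with finitely many jumps. At a jump we allow it any value between its one-sided limits. A *shear* is an instruction of the form

$$X\leftarrow X+\lambda\,\phi(Y)\qquad\text{or}\qquad Y\leftarrow Y+\lambda\,\phi(X),$$

where the *strength* $\lambda=\lambda(t)\in[0,1]$ is realizable. A *program* is a list of shears. A *run* executes them in order, making an arbitrary choice at each jump. Adding an affine function of $t$ to a register is a program, obtained with constant $\phi$.

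**Lemma 3.** *Given a program and a variable $s$, we can build in polynomial time a tree of fresh variables, joined to $s$ through one variable $z_0$ that reads $s$. In every solution, some run of the program leads from $(X,Y)=(s,z_0)$ to a point with $Y=0$.*

*Proof.* We first show how to supply a value of $\lambda\phi(z)$ to the drive of a variable $z$. Write $\phi(z)=c_0+\sum_jc_j\mathbf 1[z>\theta_j]$ with distinct $\theta_j$. For each jump $\theta$, take $C>\max|z-\theta|$ and introduce

- $y\in[0,2]$ with drive $z-\theta-Cy'$;
- $y'\in[0,1]$ with drive $y-\lambda$, using a fresh gadget for $\lambda$.

If $y>\lambda$, then $y'=1$ and so $y=0$, a contradiction. Hence $0\le y\le\lambda$. If $z<\theta$, then $y=0$. If $z>\theta$ and $y<\lambda$, then $y'=0$ and so $y=2$, a contradiction. Thus $y$ is a value of $\lambda\mathbf 1[z>\theta]$, and $c_0\lambda+\sum_jc_jy_j$ is a value of $\lambda\phi(z)$.

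Insert trivial shears so that the shears $0,\dots,M$ alternate, starting with an update of $X$ and ending with an update of $Y$. Put $z_{-1}=s$ and $z_{M+1}=0$, and choose $R>\max|s|+\sum_k\|\phi_k\|_\infty$. Create $z_0\in[-R,R]$ and $z_1,\dots,z_M\in[-3R,3R]$, where $z_k$ has drive

$$z_{k+1}-z_{k-1}-\lambda_k\phi_k(z_k).$$

Suppose $z_0=R$. Any variable above its lower endpoint has nonnegative drive. By induction, $z_{k+1}\ge z_{k-1}-\|\phi_k\|_\infty$ for all $k$: these inequalities keep the odd-indexed terms above $-R$ and the even-indexed terms above $0$. As $M+1$ is even, this contradicts $z_{M+1}=0$. Symmetrically, $z_0\ne-R$.

So $z_0$ is interior. By induction, $z_{k+1}=z_{k-1}+\lambda_k\phi_k(z_k)$ and $|z_{k+1}|<2R$ for all $k$. This is the required run. $\square$

A *cell* $\langle j,k\rangle$ is the open square $(j,j+1)\times(k,k+1)$, for integers $j,k$. A shear is *integral* if $\phi$ is integer-valued away from its jumps and jumps only at integers. At strength $1$, an integral shear translates each cell onto a cell.

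**Lemma 4.** *Let a Boolean circuit compute $F:\{0,\dots,2^n-1\}\times\{0,\dots,2^{n+1}-1\}\to\{0,\dots,7\}$. In polynomial time we can find integral shears $S_1,\dots,S_L$ with the following property. For $0\le k<2^{n+1}$, their composition maps $\langle j,k\rangle$ to a cell $\langle j',k'\rangle$, where $j'=F(j,k)$ if $0\le j<2^n$, and $j'=j$ otherwise.*

*Proof.* View the two cell indices as stacks of bits of known heights $r$ and $r'$, with the most significant bits on top. Let $f:\{0,1\}^d\to\{0,1\}^{d'}$ be injective, with $d,d'\le3$. Consider the two shears

$$Y\leftarrow Y+2^{r'}f\big(\lfloor X/2^{r-d}\rfloor\big),\qquad X\leftarrow X-2^{r-d}f^{-1}\big(\lfloor Y/2^{r'}\rfloor\big),$$

where undefined values are $0$. They pop $d$ bits from the first stack and push their image under $f$ onto the second. The same works in the other direction.

Placed top to top, the stacks form one word. These moves can shift the dividing point, swap adjacent bits, duplicate a bit, and insert the NAND of two adjacent bits. So we can evaluate the circuit, bring its three outputs to the bottom of the first stack, and move all other bits to the second stack.

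All step functions used so far vanish outside some interval $[0,W_0]$. Prepend a shear that adds $W$ to $Y$ when $X\notin[0,2^n]$, where the integer $W$ exceeds $W_0$ plus the sum of their sup norms. If $j$ is out of range, then $Y$ stays above $W_0$, so $X$ never changes. $\square$

#### 3.3.3 The Construction

Take an instance $\chi$ of 2D-BROUWER. Extend it by $\chi(p,q)=1$ for $p<0$ and $\chi(p,q)=3$ for $p>N$. This creates no new trichromatic square.

**Labels.** For $(j,k)\in\mathbb Z\times\{0,\dots,2N\}$, consider the colors of the points $(p,q)$ with $|2p-j|\le1$ and $|2q-k|\le1$. Let $\sigma_1(j,k)=+1$ if color $1$ is among them, and $-1$ otherwise. Let $\sigma_2(j,k)=-1$ if color $3$ is among them, and $+1$ otherwise.

**Lemma 5.** *If both $\sigma_1$ and $\sigma_2$ are nonconstant on the corners of a unit square of this finer grid, then the original square containing it is trichromatic.*

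*Proof.* The corner with both coordinates even sees a single color, which all four corners see. Since $\sigma_1$ is nonconstant, this color is not $1$, and color $1$ occurs in the original square. The same holds for color $3$, using $\sigma_2$. The single color is therefore $2$. $\square$

Put $H=16N+1$. Let *column* $j$ be the interval $[j/2,(j+1)/2]$. For $e\in\{1,2\}$ and each *row* $i\in\{0,\dots,H\}$, define the step function $\Lambda^e_i$ to have the value

$$\sigma_e\Big(j,\ \Big\lfloor\frac{i+4\,(j\bmod 2)}{8}\Big\rfloor\Big)$$

inside column $j$. The labels thus form bricks of height eight, staggered between neighboring columns. We record three facts that follow from the definitions.

- **(L1)** $\Lambda^e_i=+1$ in the columns $j\le0$, and $\Lambda^e_i=-1$ in the columns $j\ge2N+2$.
- **(L2)** For $i\in\{0,1,H-1,H\}$, each $\Lambda^e_i$ has a single jump. The jump of $\Lambda^1_i$ is at $1$. Moreover $\Lambda^2_0(1)=+1$ and $\Lambda^2_H(1)=-1$.
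- **(L3)** The labels of two consecutive rows in two consecutive columns all come from one unit square of the finer grid.

Let $\omega_i(t)=\mathrm{cl}(1-|t-i|)$, so that $\sum_{i=0}^H\omega_i(t)=1$ on $[0,H]$. We build programs $\Pi_1,\Pi_2$, where $\Pi_e$ is meant to subtract $\frac18\sum_i\omega_i(t)\Lambda^e_i(X)$ from $Y$.

For each of the four rows in (L2), $\Pi_e$ contains the single shear $Y\leftarrow Y-\omega_i(t)\Lambda^e_i(X)/8$. The remaining rows split by residue modulo $8$ into eight progressions. For each progression, $\Pi_e$ contains one *block*.

**Blocks.** Fix $e$ and a progression $I=\{i_0,i_0+8,\dots\}$. Let $c=0$ if $i_0\bmod 8\in\{2,3,4,5\}$, and $c=1$ otherwise. This choice ensures:

- **(L4)** For $i\in I$, in each column of parity $c$, the five rows $i-2,\dots,i+2$ have the same labels.

Put $a=c/2+e/6-1$. The interval $(a+j,a+j+1)$ meets exactly the columns $2j+c-2$, $2j+c-1$ and $2j+c$. Take the least $n$ with $2^n\ge\max(8,N+2)$. Let $F(j,k)$ encode the three values of $\Lambda^e_{i_0+8k}$ in these columns, for $0\le k<|I|$. Obtain $S_1,\dots,S_L$ from Lemma 4.

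Define a step function $g$ as follows. It is $+1$ on $(-\infty,0)$ and $-1$ on $(8,\infty)$. For $j'\in\{0,\dots,7\}$ and $u\in(0,1)$, the value $g(j'+u)$ is the first, second or third label encoded by $j'$, according as $a+u$ lies in column $c-2$, $c-1$ or $c$. By Lemma 4 and (L1), if $S_1,\dots,S_L$ take $\langle j,k\rangle$ to $\langle j',k'\rangle$, where $j\in\mathbb Z$ and $0\le k<|I|$, then

$$g(j'+u)=\Lambda^e_{i_0+8k}(a+j+u)\qquad\text{for all }u\in(0,1). \tag{3}$$

Let $d=\mathrm{dist}(t,I)$. By Lemma 2, the strengths

$$\lambda_\ell=\mathrm{cl}\big(L(2-d)-\ell+1\big)\qquad\text{and}\qquad\mu=\mathrm{cl}(1-d)=\sum_{i\in I}\omega_i(t)$$

are realizable. The block is the following program.

1. Add $\big(-a,\ (t-i_0)/8+1/2\big)$ to $(X,Y)$.
2. Apply $S_1,\dots,S_L$ with strengths $\lambda_1,\dots,\lambda_L$.
3. Apply $Y\leftarrow Y-\mu\,g(X)/8$.
4. Apply $S_L,\dots,S_1$ with their step functions negated, with strengths $\lambda_L,\dots,\lambda_1$.
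5. Undo step 1.

**The system.** Choose $Q$ larger than the absolute position of every jump in $\Pi_1$ and $\Pi_2$ plus the sum of all their sup norms. Create $s\in[-Q,Q]$ and $t\in[0,H]$. Apply Lemma 3 to $s$ with each of $\Pi_1$ and $\Pi_2$, and call the two joining variables $z^1$ and $z^2$. Give $s$ the drive $z^1$, and give $t$ the drive $z^2$. This is a tree system of polynomial size.

#### 3.3.4 Correctness of the Reduction

Say that a block *fails* at $(s,t)$ if $d<2$ and $s\in a+\mathbb Z$.

**Lemma 6.** *If $d\ge2$, a block leaves every point unchanged. If a block does not fail at $(s,t)$ and $|v|\le1/8$, then every run of it from $(s,v)$ ends at*

$$\Big(s,\ v-\tfrac18\sum_{i\in I}\omega_i(t)\,\xi_i\Big),$$

*where each $\xi_i$ is a value of $\Lambda^e_i(s)$.*

*Proof.* If $d\ge2$, all strengths in steps 2–4 vanish. Otherwise let $i=i_0+8k$ be the element of $I$ nearest to $t$. After step 1, the coordinate $X$ is not an integer and

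$$|Y-k-1/2|\le|t-i|/8+|v|<3/8 .$$

So the point lies in a cell $\langle j,k\rangle$.

If $1<d<2$, then $\mu=0$ and the strengths have the form $1,\dots,1,\lambda,0,\dots,0$. The shears of full strength move the point from cell to cell. The shear of strength $\lambda$ thus reads a non-integer coordinate, which it does not change. Its counterpart in step 4 reads the same coordinate and undoes it exactly. The rest of step 4 retraces the cells.

If $d\le1$, all $\lambda_\ell$ equal $1$. By (3), step 3 subtracts $\omega_i(t)\xi_i/8$ from $Y$. This has absolute value at most $1/8$, so the point stays in its cell. Step 4 retraces the cells and preserves the new position within the cell. $\square$

**Lemma 7.** *In every solution, $z^1=z^2=0$.*

*Proof.* It suffices to show that $s$ and $t$ are interior.

Suppose $s=\pm Q$. In any run, $X$ stays beyond all jumps, on the same side. The updates of $Y$ then cancel in pairs, except for step 3 of each block and the four single shears. As $\sum_i\omega_i=1$, these add $-1/8$ in total if $s=-Q$, and $+1/8$ if $s=Q$. By Lemma 3, $z^1=1/8$ in the first case and $z^1=-1/8$ in the second. Either contradicts the position of $s$. So $s$ is interior and $z^1=0$.

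Suppose $t\in\{0,H\}$. Then every block has $d\ge2$, so $8z^e$ is a value of $\Lambda^e_t(s)$. By (L2), $z^1=0$ forces $s=1$. Then $z^2>0$ if $t=0$, and $z^2<0$ if $t=H$. Either contradicts the position of $t$. $\square$

By Lemmas 3 and 7, each $\Pi_e$ has a run from $(s,0)$ to a point with $Y=0$. Suppose no block of $\Pi_e$ fails. Then Lemma 6 applies to its blocks in turn, because $\sum_i\omega_i=1$ keeps $|Y|\le1/8$ between blocks. We obtain

$$\sum_{i=0}^H\omega_i(t)\,\xi_i=0,\qquad\text{where each }\xi_i\text{ is a value of }\Lambda^e_i(s). \tag{4}$$

**Lemma 8.** *In every solution, no block of either program fails.*

*Proof.* Suppose a block of $\Pi_e$ fails, with progression $I$ and parity $c$. Then $|t-i|<2$ for some $i\in I$, and $s\equiv c/2+e/6\pmod 1$. So $s$ is interior to a column of parity $c$.

Let $e'=3-e$. Since $s\not\equiv e'/6\pmod{1/2}$, no block of $\Pi_{e'}$ fails, and (4) holds for $e'$. But every row of positive weight lies among $i-2,\dots,i+2$. By (L4), the corresponding values $\xi$ are all $+1$ or all $-1$. This contradicts (4). $\square$

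Hence (4) holds for both $e=1$ and $e=2$. It involves at most two consecutive rows and at most two consecutive columns, and each label must take both signs there. By (L3) and Lemma 5, there is a trichromatic square within constant distance of $(s,t/16)$, which we find by inspection. Together with Lemma 1, this proves Theorem 2. $\square$

**Remark 2.** A system is a polymatrix game with two actions per player, in which the drive is the payoff difference between the actions. The proof therefore also shows that exact Nash equilibria of two-action polymatrix games are PPAD-hard to find, even when deleting one player leaves a tree.

## 4 Algorithms for Markets with a Fixed Number of Goods

In this section $h$ is fixed, constants may depend on $h$, and $\ell$ denotes the bit length of the market.

**Theorem 3.** *For linear or threshold influence utilities and influence graphs of fixed treewidth $w$, a relative $\epsilon$-equilibrium can be found in time polynomial in $\ell$ and $1/\epsilon$. The same holds for an $\epsilon$-approximate equilibrium.*

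The hierarchical graphs of [5] have bounded treewidth. So this replaces the running time $m^{O(\log m)}$ of [5, Theorem 5] by a polynomial, and removes the assumption on prices.

**Corollary 1.** *Fix $h\ge2$ and a minor-closed class $\mathcal C$ of graphs. Consider markets with at most $h$ goods and influence graph in $\mathcal C$. If some planar graph is missing from $\mathcal C$, both notions of equilibrium have a fully polynomial-time approximation scheme. Otherwise, relative $\epsilon_0$-equilibria and $m^{-\delta}$-approximate equilibria are PPAD-hard to find.*

*Proof.* Graphs excluding a fixed planar minor have bounded treewidth [17]. Apply Theorems 1 and 3. $\square$

### 4.1 Existence of Approximate Equilibria on a Geometric Grid

Fix an exact equilibrium $(\mathbf p^*,\mathbf x^*)$ with $\sum_ip_i^*=1$. The price bound in the next lemma follows the argument of [5, Appendix A].

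**Lemma 9.** *All prices and utilities in this equilibrium are at least $\tau_0=2^{-O(m\ell)}$.*

*Proof.* Utilities are bounded by a constant $U$. Suppose $T_k$ has budget $b_k$ and desires $G_i$. Then $p_i^*>0$ and $2^{-\ell}b_k/p_i^*\le u_k\le U$. So $p_i^*\ge2^{-\ell}b_k/U$, and every owner of $G_i$ has budget at least $2^{-2\ell}b_k/U$.

Some budget is at least $1/(2m)$. By strong connectivity, all budgets are at least $2^{-O(m\ell)}$. Every good is desired and every trader desires some good, so the same bound follows for prices and utilities. $\square$

Let $C$ be a large constant, and put

$$\eta=\epsilon/(Cm),\qquad \rho=1+\eta,\qquad \tau=\eta\tau_0/(Cm).$$

Let $\Gamma$ consist of $0$ and the powers of $\rho$ between $2^{-\ell}\tau/2$ and $Cm$. Its size and the bit lengths of its elements are polynomial in $\ell/\epsilon$.

Regard $u_k$ as a function of $\mathbf x_k$ and of the vector $\mathbf f_k=(f_{k,i})_i$. For both kinds of utilities it is nondecreasing, and $u_k(r\mathbf x_k;r\mathbf f_k)\le r^2u_k(\mathbf x_k;\mathbf f_k)$ for $r\ge1$. Consequently:

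> $(*)$ Changing the entries of $\mathbf p$, $\mathbf x_k$ and $\mathbf f_k$ by factors of at most $r$ changes $u_k$ and $\mathrm{OPT}_k$ by factors of at most $r^{O(1)}$.

Replace every allocation in $\mathbf x^*$ smaller than $\tau$ by zero. Since the weights are nonnegative, no $\mathrm{OPT}_k$ increases. Each utility drops by $O(m\tau)$, which is at most an $\eta$ fraction of it.

Now round prices and allocations down to $\Gamma$. By $(*)$, the resulting *grid point* is a relative $O(\eta)$-equilibrium once its prices are normalized. The relative conditions do not depend on the scale of the prices, so we normalize only at the end.

### 4.2 Influence Graphs of Bounded Treewidth

*Proof of Theorem 3.* Compute a tree decomposition of width $w$ [3]. Put it in the standard nice form [9], with empty root and leaf bags, in which each edge is introduced once and each vertex is forgotten once. For each positive $\mathbf p\in\Gamma^h$, run the following dynamic program.

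A state at a node records these elements of $\Gamma$:

- for each trader in the bag, her bundle, whose entries are zero or between $\tau/2$ and $2$;
- for each such trader, estimates of the $h$ sums $f_{k,i}$ over the edges introduced so far;
- estimates of the total allocation of each good to the traders already forgotten.

Introducing a trader guesses her bundle. Introducing an edge adds its contributions to the estimates at its endpoints. A join requires equal bundles and adds the estimates. Every new term and every sum is rounded up to $\Gamma$. Adding zero is exact and each sum has at most $m$ terms, so every estimate is within a factor $\rho^m$ of the true value.

When $T_k$ is forgotten, her estimate $\hat{\mathbf f}_k$ is complete. We keep the state only if

$$\mathbf x_k\cdot\mathbf p\le(1+\epsilon)\mathbf w_k\cdot\mathbf p\qquad\text{and}\qquad u_k(\mathbf x_k;\hat{\mathbf f}_k)\ge(1-\epsilon/2)\,\mathrm{OPT}_k(\mathbf p;\hat{\mathbf f}_k).$$

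We then add $\mathbf x_k$ to the totals. The optimum is computed greedily, since the utility is separable, concave and piecewise linear. At the root we accept if each estimated total is within $\epsilon/2$ of the supply.

We have $\rho^m=1+O(\epsilon/C)$. By $(*)$, for large $C$ the grid point of Section 4.1 is accepted, and every accepted allocation gives a relative $\epsilon$-equilibrium. There are $|\Gamma|^{O(h(w+1))}$ states per node, and we recover an allocation by backtracking. The additive version follows from the observation after Definition 1. $\square$

### 4.3 Constant Additive Error on Arbitrary Graphs

**Theorem 4.** *For linear influence utilities and fixed $h$ and $\epsilon>0$, an $\epsilon$-approximate equilibrium can be found in polynomial time on every influence graph.*

*Proof.* Let $\eta$ be a small constant multiple of $\epsilon$. Let $J$ be the set of traders who receive at least $\eta$ of some good in $\mathbf x^*$. Then $|J|\le2h/\eta$. Guess three things:

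- the set $J$;
- the bundles of $J$, rounded down to multiples of $\eta^2$;
- normalized prices $\mathbf p$ within a factor $1+\eta$ of $\mathbf p^*$.

By Lemma 9 there are polynomially many guesses. For the remaining bundles, impose the approximate budget and clearing conditions, together with

$$\frac{\mathbf w_k\cdot\mathbf p}{p_i}\,(c_{k,i}+f_{k,i})\le\epsilon+\mathbf 1[k\in J]\,u_k\qquad\text{for all }k,i .$$

These constraints are linear, because the bundles of $J$ are fixed. The maximum over $i$ of the left side is $\mathrm{OPT}_k$, so any feasible point is an $\epsilon$-approximate equilibrium.

For the correct guess, the bundles $\mathbf x_k^*$ with $k\notin J$ are feasible. Indeed, rounding removes $O(\eta)$ of the goods in total, so budgets and clearing hold up to $O(\eta)$. Each left side is at most $(1+O(\eta))u_k^*$, where $u_k^*$ is the equilibrium utility. Finally, $u_k^*=O(\eta)$ for $k\notin J$, and $u_k\ge u_k^*-O(\eta)$ for $k\in J$. $\square$
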